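\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tq}{\mathbb T^d_\theta}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\un}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of the maximal inequalities on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the maximal theorem of Chen, Xu and Yin for the square Fej\'er, square and circular Poisson, and $\Phi$-means on quantum tori. It gives both the weak type $(1,1)$ and the type $(p,p)$ with constant $C_d\,p^2/(p-1)^2$. All these means are dominated by a single one-parameter semigroup. For this semigroup, the exceptional projection comes from a quadratic minimization problem, and an $L_p$ majorant is the inverse of a weighted sum of such projections. We deduce the pointwise convergence theorem and a short proof of the quantum analogue of Stein's theorem on Bochner-Riesz means.
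\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Almost everywhere convergence of Fourier series rests on maximal inequalities. In a von Neumann algebra such inequalities are harder to obtain, because a family of positive operators has in general no supremum. The weak type is then expressed by an exceptional projection, as in Yeadon's ergodic theorem \cite{Yeadon}, and the strong type by a common majorant, as in the work of Junge \cite{Junge} and Junge and Xu \cite{JX}.

Chen, Xu and Yin \cite{CXY} established these inequalities for the classical summation methods on the quantum torus $\Tq$. Their maximal theorem \cite[Theorem~4.2]{CXY} is the basis of all their pointwise convergence results. Its proof transfers the problem to operator-valued functions on $\R^d$ and invokes Mei's Hardy-Littlewood inequality \cite{Mei}. The product kernels of the square means are cut into a $d$-parameter family of boxes, whose weak type estimates are then summed. The strong type comes from the Marcinkiewicz theorem of \cite{JX}.

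We prove the same theorem, with the same dependence on $p$, without any of these tools. There are three steps.

\begin{enumerate}[{\rm i)}]
\item {\it One semigroup suffices.} In \cite{CXY} the square Poisson means are viewed as the diagonal of a $d$-parameter semigroup. But they form a one-parameter semigroup by themselves, and a Harnack inequality bounds this semigroup by its own time averages. It also dominates the three other methods. So no multiple-parameter argument is needed.

\item {\it Weak type.} The exceptional projection is the support of an operator obtained by minimizing one quadratic form on an order interval. The argument applies directly to $L_1$ data and continuous time.

\item {\it Strong type.} If $e_k$ is a suitable good projection at height $2^k$, then a multiple of $(\sum_k2^{-k}e_k)^{-1}$ is a majorant. The projections need not commute or be nested.
\end{enumerate}

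Beyond basic noncommutative integration, the only result quoted in this proof is the operator Jensen inequality. For the Bochner-Riesz theorem \cite[Theorem~6.2]{CXY} we also quote the decay of Bessel functions and the Riesz-Thorin theorem for maximal norms, as \cite{CXY} does. The square functions, the recursion on the order and the analytic family of operators used there are not needed.

Several of the ideas have a history. The domination of Fej\'er means by Poisson means, and the semigroup treatment of the \emph{circular} Poisson means, are in \cite{CXY}. Comparing a kernel with time averages of a semigroup is a classical device; see Stein and Str\"omberg \cite{StSt}. Step ii) proves a form of Yeadon's inequality, whose original proof is also variational but works with finitely many discrete averages at a time. Our argument is an operator version of partial balayage \cite{GS}, which Spector and Stockdale \cite{SpSt} have recently used for commutative weak type bounds.

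Step iii) replaces the interpolation theorem of \cite{JX}. The simplest proof of that theorem known to us is due to Cadilhac and Ricard \cite{CR}, following Dirksen \cite{Dirksen}. It decomposes the operator into projections, builds a nested family for each of them, and reassembles the pieces by submajorization. Their theorem is more general than what we prove. The construction in iii) avoids these three operations and is, to our knowledge, new. Finally, for Bochner-Riesz means we combine the Mellin transform method of Cowling and Mauceri \cite{CM} (applied to such means in \cite{CLSY}) with a dyadic decomposition in the manner of Rubio de Francia \cite{RdF} (used in the noncommutative setting in \cite{Hong}).

The paper \cite{CXY} has two further parts, which we do not treat. Its theorem on completely bounded multipliers already has a proof of a few lines, due to Ricard \cite{Ricard}. We make no claim about its results on Hardy spaces.

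Section~\ref{Pre} fixes the notation. The maximal theorem is stated and proved in Section~\ref{Max}. Sections~\ref{Point} and~\ref{BR} contain the applications to pointwise convergence and to Bochner-Riesz means.

\section{Preliminaries}\label{Pre}

\subsection{Quantum tori}

Fix $d\ge2$ and a real skew-symmetric $d\times d$ matrix $\theta$. Consider the universal $C^*$-algebra generated by unitaries $U_1,\dots,U_d$ with $U_kU_j=\ee^{2\pi\ii\theta_{kj}}U_jU_k$, and put $U^m=U_1^{m_1}\cdots U_d^{m_d}$ for $m\in\Z^d$. The formula $\tau(U^m)=\delta_{m,0}$ defines a faithful tracial state, and $\Tq$ is the von Neumann algebra generated in its GNS representation.

We write $L_p=L_p(\Tq,\tau)$ and $p'=p/(p-1)$, with $\infty'=1$; see \cite{PX} for these spaces. Polynomials in the $U^m$ are dense in $L_p$ for $p<\infty$. An element $x\in L_1$ is determined by its coefficients $\hat x(m)=\tau((U^m)^*x)$.

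For $s\in\R^d$ let $\pi_s$ be the trace preserving automorphism with $\pi_s(U^m)=\ee^{2\pi\ii m\cdot s}U^m$. By density of polynomials, $s\mapsto\pi_s(x)$ is continuous in $L_p$ for $x\in L_p$, $p<\infty$. For $\f\in L_1(\R^d)$ put
$$\f*x=\int_{\R^d}\f(s)\,\pi_{-s}(x)\,ds,\qquad \f_\e(s)=\e^{-d}\f(s/\e).$$
Then $\|\f*x\|_p\le\|\f\|_1\|x\|_p$, and $\f_\e*x$ has coefficients $\hat\f(\e m)\hat x(m)$.

\subsection{Maximal norms}

For a family $(z_i)$ in $L_p$, the norm of $L_p(\ell_\infty)$ is
$$\big\|{\sup_i}^+z_i\big\|_p=\inf\big\{\|a\|_{2p}\,\sup_i\|w_i\|_\infty\,\|b\|_{2p}\;:\;z_i=aw_ib\big\}.$$
We estimate it through the order. For $a\ge0$ write $z\prec a$ if $\pm\re z\le a$ and $\pm\im z\le a$. This relation passes to integrals and to $L_1$-limits. It implies $z=a^{1/2}wa^{1/2}$ with $\|w\|_\infty\le2$. Hence, if $z_i\prec a$ for all $i$ and $e$ is a projection,
\begin{equation}\label{order}
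\big\|{\sup_i}^+z_i\big\|_p\le2\|a\|_p,\qquad \|ez_ie\|_\infty\le2\|eae\|_\infty .
\end{equation}
Put $x^\sharp=|\re x|+|\im x|$. Expanding real and imaginary parts gives
\begin{equation}\label{sharp}
cx\prec|c|\,x^\sharp\quad(c\in\mathbb C),\qquad \|x^\sharp\|_p\le2\|x\|_p .
\end{equation}

\subsection{Summation methods}\label{methods}

Each of the four methods of \cite{CXY} has the form $\f_\e*x$.

\begin{enumerate}[$\bullet$]
\item The {\it square Fej\'er means} $F_N$ have symbol $\prod_j(1-\frac{|m_j|}{N+1})_+$. Here $\f(s)=\prod_j(\frac{\sin\pi s_j}{\pi s_j})^2$ and $\e=1/(N+1)$.

\item The {\it square Poisson means} $P_r$ have symbol $r^{|m|_1}$. Here $r=\ee^{-2\pi\e}$ and $\f=q$, where
$$q(s)=\prod_{j=1}^d\frac1{\pi(1+s_j^2)}.$$

\item The {\it circular Poisson means} $\mathbb P_r$ have symbol $r^{|m|_2}$. Here $r=\ee^{-2\pi\e}$ and $\f(s)=c_d(1+|s|^2)^{-(d+1)/2}$.

\item The means $\Phi^\e$ have symbol $\Phi(\e m)$, where $\Phi=\hat\f$, $\int\f=1$ and
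\begin{equation}\label{decay}
|\f(s)|\le A(1+|s|)^{-d-\delta}
\end{equation}
for some $A,\delta>0$. (The same decay is required of $\Phi$ in \cite{CXY}; we do not need it.)
\end{enumerate}
The value $r=0$ is the limit $\e\to\infty$. The order inequalities below pass to this limit, so it needs no separate treatment.

\section{Maximal inequalities}\label{Max}

Let $\K$ be the set of measurable functions $\f$ on $\R^d$ such that
$$|\f|\le\int_0^\infty q_t\,d\mu(t)$$
for some probability measure $\mu$ on $(0,\infty)$. This set is invariant under $\f\mapsto\f_\e$. Our main result is \cite[Theorem~4.2]{CXY}, in a form that is uniform over $\K$.

\begin{thm}\label{main}
Let $(S_i)$ be any of the families $(F_N)$, $(P_r)$, $(\mathbb P_r)$, $(\Phi^\e)$, or the family of all maps $x\mapsto\f*x$ with $\f\in\K$.
\begin{enumerate}[{\rm i)}]
\item For $x\in L_1$ and $\la>0$ there is a projection $e\in\Tq$ with
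$$\sup_i\|eS_i[x]e\|_\infty\le\la\quad\text{and}\quad\tau(e^\perp)\le C_d\,\frac{\|x\|_1}\la.$$
\item For $1<p\le\infty$ and $x\in L_p$,
$$\big\|{\sup_i}^+S_i[x]\big\|_p\le C_d\,(p')^2\,\|x\|_p.$$
\end{enumerate}
The constant $C_d$ depends only on $d$, and also on $A,\delta$ in the case of $\Phi^\e$.
\end{thm}

Everything will be reduced to the maps $Q_tx=q_t*x$, $t>0$. They are unital, positive and trace preserving. Their symbols are $\ee^{-2\pi t|m|_1}$, so they form a semigroup, which is strongly continuous on $L_1$. The reduction uses only the following facts about scalar kernels.

\begin{lem}\label{kernels}
\begin{enumerate}[{\rm i)}]
\item If $t\le v\le2t$, then $q_t\le2^dq_v$.
\item The four kernels of Section~\ref{methods}, and every kernel satisfying \eqref{decay}, belong to $C\K$. Here $C$ depends only on $d$, and on $A,\delta$ in the case of \eqref{decay}.
\end{enumerate}
\end{lem}

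\begin{proof}
Part i) holds because $t^dq_t(s)=\prod_j\frac{t^2}{\pi(t^2+s_j^2)}$ increases with $t$.

For ii), we have $q\in\K$, and the Fej\'er kernel is at most $\prod_j\min(1,s_j^{-2})\le(2\pi)^dq(s)$. The circular Poisson kernel satisfies \eqref{decay} with $\delta=1$. Finally, $q_t(s)\ge(2\pi t)^{-d}$ when $t\ge|s|$, so
$$\int_1^\infty q_t(s)\,\frac{\delta\,dt}{t^{1+\delta}}\ge\frac\delta{(2\pi)^d}\int_{1+|s|}^\infty\frac{dt}{t^{d+1+\delta}}=\frac{\delta\,(1+|s|)^{-d-\delta}}{(2\pi)^d(d+\delta)}.\qedhere$$
\end{proof}

The next lemma produces the exceptional projection. Put $T_t=\ee^{-t}Q_t$; the damping makes the semigroup integrable in time.

\begin{lem}\label{balayage}
Let $x\in L_1^+$ and $\la>0$. There is $u\in L_1^+$ such that
$$\tau(\supp u)\le\frac{\tau(x)}\la\quad\text{and}\quad\int_0^tT_vx\,dv\le t\la+u\quad\text{for all }t>0.$$
\end{lem}

\begin{proof}
Let $G=\int_0^\infty T_v\,dv$, the multiplier with symbol $(1+2\pi|m|_1)^{-1}$. On the $w^*$-compact convex set $I=\{h\in\Tq:0\le h\le\la\}$ consider
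$$J(h)=\tau(h\,Gh)-2\tau(h\,Gx)=\sum_m\frac{|\hat h(m)|^2}{1+2\pi|m|_1}-2\tau(h\,Gx).$$
Since $Gx\in L_1$, the function $J$ is $w^*$-lower semicontinuous. Let $g\in I$ minimize it, and put $u=G(x-g)$. Write $u=u_+-u_-$ and $f_\pm=\supp u_\pm$.

Differentiating $J$ along the segment from $g$ to $h\in I$ gives $\tau(hu)\le\tau(gu)$. For $h=\la f_+$ this reads
$$\tau\big((\la-g)u_+\big)+\tau(gu_-)\le0.$$
Both terms are nonnegative, so both vanish. Therefore
\begin{equation}\label{contact}
gf_+=\la f_+,\qquad gf_-=0.
\end{equation}

By the semigroup law,
\begin{equation}\label{telescope}
\int_0^tT_v(x-g)\,dv=u-T_tu.
\end{equation}
As $\pm u\le u_\pm$, we have $\pm\tau(f_\pm T_tu)\le\tau(T_tu_\pm)=\ee^{-t}\tau(u_\pm)$. Hence
$$\pm\tau\big(f_\pm(u-T_tu)\big)\ge(1-\ee^{-t})\,\tau(u_\pm).$$
Divide by $t$ and let $t\to0$. By \eqref{telescope},
$$\pm\tau\big(f_\pm(x-g)\big)\ge\tau(u_\pm).$$
Now use \eqref{contact}. The lower sign gives $\tau(u_-)\le-\tau(f_-x)\le0$, so $u\ge0$. The upper sign gives $\la\tau(f_+)\le\tau(f_+x)\le\tau(x)$. The remaining assertion follows from \eqref{telescope}, since $T_vg\le\la$ and $T_tu\ge0$.
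\end{proof}

In the rest of this section, $K=2^{d+4}$.

\begin{prop}\label{weak}
For $x\in L_1^+$ and $\la>0$ there is a projection $e$ with $\tau(e^\perp)\le\tau(x)/\la$ and $e\,Q_t(x)\,e\le K\la$ for all $t>0$.
\end{prop}

\begin{proof}
If $\tau(x)>\la$, take $e=0$. Otherwise take $e=1-\supp u$, with $u$ from Lemma~\ref{balayage}. For $t\le1$, Lemma~\ref{kernels}~i) gives
$$Q_tx\le\frac{2^d}t\int_t^{2t}Q_vx\,dv\le\frac{2^d\ee^2}t\int_0^{2t}T_vx\,dv\le2^d\ee^2\Big(2\la+\frac ut\Big),$$
and $eue=0$. For $t>1$ we have $\|Q_tx\|_\infty\le\sum_m\ee^{-2\pi|m|_1}\tau(x)\le2^d\la$.
\end{proof}

To pass to $L_p$ we use Jensen's inequality \cite{Choi}: if $Q$ is a unital positive map between $C^*$-algebras, then
\begin{equation}\label{jensen}
(Qx)^\gamma\le Q(x^\gamma)\qquad\text{for }x\ge0,\ 1\le\gamma\le2.
\end{equation}

\begin{prop}\label{strong}
For $1<p\le\infty$ and $x\in L_p^+$ there is $a\in L_p^+$ with $Q_tx\le a$ for all $t>0$ and $\|a\|_p\le150K(p')^2\|x\|_p$.
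\end{prop}

\begin{proof}
For $p=\infty$ take $a=\|x\|_\infty$. Let $p<\infty$ and $\|x\|_p=1$. Put $\gamma=2p/(p+1)$, so that $1<\gamma<\min(2,p)$. From $(1-2^{-s})^{-1}\le1+2/s$, $s>0$, we get
\begin{equation}\label{geom}
\frac1{1-2^{\gamma-p}}\le4p',\qquad 2+\frac1{1-2^{1-\gamma}}\le5p'.
\end{equation}
For $k\ge0$ let $z_k=x^\gamma\un_{(2^k,\infty)}(x)\in L_1^+$. Proposition~\ref{weak} gives projections $e_k$ with
$$e_kQ_t(z_k)e_k\le2^{k\gamma}\quad(t>0),\qquad\tau(e_k^\perp)\le K2^{-k\gamma}\tau(z_k).$$
Define
$$b=\sum_{k\ge0}2^{-k}e_k\in\Tq.$$
We show that $a=15p'\,b^{-1}$ has the required properties.

\smallskip\noindent{\it Step 1: the norm of $b^{-1}$.} Summing a geometric series in the functional calculus of $x$ and using \eqref{geom},
$$\sum_k2^{kp}\tau(e_k^\perp)\le K\,\tau\Big(x^\gamma\sum_k2^{k(p-\gamma)}\un_{(2^k,\infty)}(x)\Big)\le4Kp'.$$
Let $f_k=\un_{[0,2^{-k})}(b)$. Since $b\ge2^{-k}e_k$, we have $f_k\wedge e_k=0$, and so $\tau(f_k)\le\tau(e_k^\perp)$. In particular $\tau(f_k)\to0$. Thus $b$ is injective, $b^{-1}$ is a measurable operator, and
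$$\tau(b^{-p})\le1+\sum_k2^{(k+1)p}\tau(f_k)\le2^p\cdot5Kp'.$$
Hence $\|b^{-1}\|_p\le10Kp'$.

\smallskip\noindent{\it Step 2: the majorization.} Fix $t>0$ and $n\ge1$. Put $x_n=\min(x,n)$ and $y=Q_tx_n\in\Tq$. By \eqref{jensen},
$$y^\gamma\le Q_t(x_n^\gamma)\le2^{k\gamma}+Q_t(z_k).$$
So the invertible operator $w_k=1+(2^{-k}y)^\gamma$ satisfies $e_kw_ke_k\le3$. By the identity $\|v^*v\|=\|vv^*\|$, this means $w_k^{1/2}e_kw_k^{1/2}\le3$, that is,
$$e_k\le3w_k^{-1}.$$
The operators on the right are all functions of $y$. Therefore
$$y^{1/2}b\,y^{1/2}\le3\sum_k\frac{2^{-k}y}{1+(2^{-k}y)^\gamma}\le15p'.$$
The last inequality is a scalar one: for $s\ge0$ bound $s/(1+s^\gamma)$ by $s$ if $s\le1$ and by $s^{1-\gamma}$ if $s>1$, and apply \eqref{geom}.

Using $\|v^*v\|=\|vv^*\|$ again, we get $b^{1/2}y\,b^{1/2}\le15p'$. So $Q_tx_n=y\le15p'\,b^{-1}=a$, and it remains to let $n\to\infty$.
\end{proof}

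\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{kernels}~ii) and the dilation invariance of $\K$, it is enough to treat the family $(\f*x)_{\f\in\K}$. If $\mu$ is the measure attached to $\f$, then \eqref{sharp} gives
$$\f*x\prec|\f|*x^\sharp\le\int_0^\infty Q_t(x^\sharp)\,d\mu(t).$$
For i), apply Proposition~\ref{weak} to $x^\sharp$ at height $\la/(2K)$. By \eqref{order}, $\|e(\f*x)e\|_\infty\le\la$ for every $\f\in\K$, and $\tau(e^\perp)\le4K\|x\|_1/\la$.

For ii), let $a$ be given by Proposition~\ref{strong} for $x^\sharp$. Then $\f*x\prec a$ for every $\f\in\K$, and \eqref{order} bounds the maximal norm by $600K(p')^2\|x\|_p$.
\end{proof}

\begin{rk}
A reader willing to quote the maximal ergodic theorems \cite[Theorem~4.5 and Remark~4.7]{JX} needs only Lemma~\ref{kernels} and the last proof, because
$$Q_tx\le2^{d+1}\cdot\frac1{2t}\int_0^{2t}Q_vx\,dv\qquad(x\ge0).$$
Lemma~\ref{balayage} and the two propositions remove that dependence.
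\end{rk}

\section{Pointwise convergence}\label{Point}

A net $(x_i)$ converges to $x$ \emph{bilaterally almost uniformly} (b.a.u.) if for each $\rho>0$ there is a projection $e$ with $\tau(e^\perp)\le\rho$ and $\|e(x_i-x)e\|_\infty\to0$. It converges \emph{almost uniformly} (a.u.) if the same holds with $\|(x_i-x)e\|_\infty\to0$. The following is \cite[Theorem~5.1]{CXY}. The deduction is the usual density argument, as in that paper.

\begin{thm}\label{pointwise}
Let $1\le p\le\infty$ and $x\in L_p$. The means $F_N[x]$, $P_r[x]$, $\mathbb P_r[x]$ and $\Phi^\e[x]$ converge to $x$ b.a.u.\ as $N\to\infty$, $r\to1$ and $\e\to0$, respectively. If $p\ge2$, they converge a.u.
\end{thm}

\begin{proof}
Write the means as $S_\e x=\f_\e*x$. For a polynomial $y$ we have $\|S_\e y-y\|_\infty\to0$. Let $x\in L_1$ and $\rho>0$. For $n\ge1$ choose a polynomial $y_n$ such that $z_n=x-y_n$ is very small in $L_1$. Theorem~\ref{main}~i) and Chebyshev's inequality then give a projection $e_n$ with
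$$\tau(e_n^\perp)\le2^{-n}\rho,\qquad\sup_\e\|e_n(S_\e z_n-z_n)e_n\|_\infty\le1/n.$$
For $e=\bigwedge_ne_n$ we get $\tau(e^\perp)\le\rho$ and $\limsup_{\e\to0}\|e(S_\e x-x)e\|_\infty\le1/n$ for every $n$.

If $x\in L_2$, choose $z_n$ small in $L_2$. The Cauchy-Schwarz inequality $|\f_\e*z|^2\le\|\f\|_1\,|\f_\e|*|z|^2$ gives
$$\|(S_\e z_n)e_n\|_\infty^2\le\|\f\|_1\,\big\|e_n\big(|\f_\e|*|z_n|^2\big)e_n\big\|_\infty.$$
Since $|\f_\e|\in C\K$, we may apply Theorem~\ref{main}~i) to $|z_n|^2$ and repeat the argument with one-sided norms.
\end{proof}

\section{Bochner-Riesz means}\label{BR}

The Bochner-Riesz means of order $\alpha$ are
$$B_R^\alpha[x]=\sum_m\Big(1-\frac{|m|_2^2}{R^2}\Big)_+^\alpha\hat x(m)U^m,\qquad R>0.$$
We now prove \cite[Theorem~6.2]{CXY}, the quantum version of a theorem of Stein \cite{Stein}. In this section implicit constants depend only on $d$, $\alpha$ and the Lebesgue exponents.

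\begin{thm}\label{stein}
Let $1<p<\infty$, $\alpha>(d-1)|\frac12-\frac1p|$ and $x\in L_p$. Then
$$\big\|{\sup_{R>0}}^+B_R^\alpha[x]\big\|_p\lesssim\|x\|_p,$$
and $B_R^\alpha[x]\to x$ in $L_p$ and b.a.u.\ as $R\to\infty$.
\end{thm}

For a bounded, compactly supported function $\psi$ on $\R^d$, let $S_R^\psi$ be the multiplier with symbol $\psi(m/R)$. Let $N_p(\psi)$ be the best constant in $\|\sup^+_RS_R^\psi x\|_p\le N_p(\psi)\|x\|_p$. We quote two standard facts.

\begin{enumerate}[(a)]
\item The maximal norm of a family is the supremum of the maximal norms of its finite subfamilies, and the spaces $L_p(\ell_\infty)$, $1\le p\le\infty$, form an isometric complex interpolation scale of Banach spaces \cite[Propositions~2.1 and~2.5]{JX}. Consequently
$$N_p(\psi)\le N_2(\psi)^{1-\vartheta}N_{p_1}(\psi)^\vartheta\quad\text{if}\quad\frac1p=\frac{1-\vartheta}2+\frac\vartheta{p_1},\ \ 0\le\vartheta\le1.$$

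\item For $\alpha>0$, the function $\sigma(\xi)=(1-|\xi|^2)_+^\alpha$ is the $L_2$ Fourier transform of a radial function $\f$ with $|\f(s)|\lesssim(1+|s|)^{-\alpha-(d+1)/2}$. Indeed, $\f(s)$ is a multiple of $|s|^{-\alpha-d/2}J_{\alpha+d/2}(2\pi|s|)$, and $J_\nu(t)=O(t^{-1/2})$; see \cite[Chapter~IV]{SW}.
\end{enumerate}

Let $D=\{\xi\in\R^d:\frac14\le|\xi|\le2\}$.

\begin{lem}\label{mellin}
If $\psi$ is smooth, radial and supported in $D$, then
$$\|\psi\|_\infty+N_2(\psi)\lesssim\|\psi\|_2^{1/2}\|\nabla\psi\|_2^{1/2}.$$
\end{lem}

\begin{proof}
Write $\psi(\xi)=h(\log|\xi|)$ and $h(t)=\int_\R c(v)\ee^{\ii vt}dv$. Polar coordinates on $D$ give $\|h\|_2\lesssim\|\psi\|_2$ and $\|h'\|_2\lesssim\|\nabla\psi\|_2$. By Cauchy-Schwarz and Plancherel, $\|c\|_1\lesssim L^{1/2}\|h\|_2+L^{-1/2}\|h'\|_2$ for all $L>0$. Optimizing in $L$,
$$\|\psi\|_\infty\le\|c\|_1\lesssim\|\psi\|_2^{1/2}\|\nabla\psi\|_2^{1/2}.$$
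For $x\in L_2$ put $x_v=\sum_{m\ne0}|m|_2^{\ii v}\hat x(m)U^m$. Then $\|x_v\|_2\le\|x\|_2$, and $x_v$ and $x_v^\sharp$ are continuous in $v$ with values in $L_2$. By \eqref{sharp},
$$S_R^\psi x=\int_\R c(v)R^{-\ii v}x_v\,dv\prec\int_\R|c(v)|\,x_v^\sharp\,dv.$$
The right side does not depend on $R$, so \eqref{order} gives $N_2(\psi)\le4\|c\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stein}]
Fix a smooth radial function $\eta$, supported in $D$ and equal to $1$ for $\frac12\le|\xi|\le1$. Then $(1-\eta)\sigma$ is smooth and compactly supported. Its kernel satisfies \eqref{decay}, so $N_p((1-\eta)\sigma)<\infty$ by Lemma~\ref{kernels} and Theorem~\ref{main}.

Let $\f^{(0)}$ be the restriction of $\f$ to $\{|s|\le1\}$, and for $j\ge1$ let $\f^{(j)}$ be its restriction to $\{2^{j-1}<|s|\le2^j\}$. Put $\psi_j=\eta\,\widehat{\f^{(j)}}$, so that $\eta\sigma=\sum_j\psi_j$ in $L_2(\R^d)$. By (b),
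\begin{equation}\label{piece}
|\f^{(j)}|\lesssim2^{-j(\alpha+(d+1)/2)}\,\un_{\{|s|\le2^j\}}.
\end{equation}

\smallskip\noindent{\it Step 1: the $L_2$ bound.} By \eqref{piece} and Plancherel, $\|\psi_j\|_2\lesssim2^{-j(\alpha+1/2)}$ and $\|\nabla\psi_j\|_2\lesssim2^{-j(\alpha-1/2)}$. Lemma~\ref{mellin} gives
$$\|\psi_j\|_\infty+N_2(\psi_j)\lesssim2^{-j\alpha}.$$
In particular $\sum_j\psi_j$ converges uniformly, and so it equals the continuous function $\eta\sigma$ everywhere.

\smallskip\noindent{\it Step 2: the kernel bound.} The kernel of $\psi_j$ is $\check\eta*\f^{(j)}$, where $\check\eta$ is a Schwartz function. If $|s-t|\le2^j$, then $1+2^{-j}|s|\le2+|t|$. So \eqref{piece} yields
$$|\check\eta*\f^{(j)}(s)|\lesssim2^{j((d-1)/2-\alpha)}\cdot2^{-jd}(1+2^{-j}|s|)^{-d-1}.$$
The last factor is a dilate of $(1+|s|)^{-d-1}$. By Lemma~\ref{kernels} and Theorem~\ref{main},
$$N_{p_1}(\psi_j)\lesssim2^{j((d-1)/2-\alpha)},\qquad1<p_1\le\infty.$$

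\smallskip\noindent{\it Step 3: summation.} By (a), $N_p(\psi_j)\lesssim2^{j(\vartheta(d-1)/2-\alpha)}$. If $p\ge2$, take $p_1=\infty$, so that $\vartheta=2|\frac12-\frac1p|$. If $p<2$, then $\vartheta$ tends to this value as $p_1\to1$. In both cases we can arrange $\vartheta(d-1)/2<\alpha$. Hence
$$N_p(\sigma)\le N_p((1-\eta)\sigma)+\sum_jN_p(\psi_j)<\infty,$$
which is the maximal inequality.

In particular the $B_R^\alpha$ are uniformly bounded on $L_p$, and convergence in $L_p$ follows by density of polynomials. For $z\in L_p$ we can write $B_R^\alpha[z]=aw_Rb$ with $\|w_R\|_\infty\le1$ and $\|a\|_{2p}^2,\|b\|_{2p}^2\lesssim\|z\|_p$. The projection $e=\un_{[0,\la]}(aa^*)\wedge\un_{[0,\la]}(b^*b)$ then satisfies
$$\sup_R\|eB_R^\alpha[z]e\|_\infty\le\la,\qquad\tau(e^\perp)\lesssim\la^{-p}\|z\|_p^p.$$
So the first part of the proof of Theorem~\ref{pointwise}, with $L_p$ in place of $L_1$, gives the b.a.u.\ convergence.
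\end{proof}

\end{document}
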